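\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\def\A{\mathcal{A}}
\def\B{\mathcal{B}}
\def\E{\mathcal{E}}
\def\F{\mathcal{F}}
\def\G{\mathcal{G}}
\def\U{\mathcal{U}}
\def\mc{\mathcal}
\def\R{\mathbb{R}}
\def\sepk{[n]^{(r)}_{k}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}
\title{$t$-Intersecting Families of Separated Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Talbot proved the Erd\H os-Ko-Rado theorem for the $k$-separated $r$-subsets of a circle of $n$ points. We extend it to $t$-intersecting families.

We show that every such family has the same size as some $t$-intersecting family of $r$-subsets of an $(n-kr)$-set. Consequently the maximum size is $\binom{n-kr-t}{r-t}$ whenever $n\geq kr+(t+1)(r-t+1)$. For $t\geq t_0(k)$ and every $r>t$ we find the exact threshold for this formula. When $k=1$ the threshold is $n=(t+1)(r-t+2)$.
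\end{abstract}

\section{Introduction}
A family is \emph{$t$-intersecting} if every two of its members share at least $t$ points, and \emph{intersecting} if this holds with $t=1$. Write $X^{(r)}$ for the collection of $r$-subsets of $X$, and $M(n,r,t)$ for the largest size of a $t$-intersecting family in $[n]^{(r)}$. The study of this function began with Erd\H os, Ko and Rado \cite{EKR}, and all its values are now known.

\begin{theorem}[Frankl \cite{F78}, Wilson \cite{W}, Ahlswede and Khachatrian \cite{AK}]
\label{AKthm}
Let $1\leq t\leq r\leq n$. Then
\[
M(n,r,t)=\max_{0\leq i\leq (n-t)/2}\bigl|\{A\in[n]^{(r)}:|A\cap[t+2i]|\geq t+i\}\bigr|.
\]
If $n\geq(t+1)(r-t+1)$ this equals $\binom{n-t}{r-t}$. If $n>(t+1)(r-t+1)$ then every extremal family consists of all $r$-sets containing a fixed $t$-set.
\end{theorem}

Let $k\geq1$. A subset $\{a_1<\dots<a_r\}$ of $[n]$ is \emph{$k$-separated} if $a_{i+1}-a_i>k$ for $1\leq i\leq r$, where $a_{r+1}=a_1+n$. These sets form the family $\sepk$. Talbot settled a conjecture of Holroyd and Johnson as follows.

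\begin{theorem}[Talbot \cite{T}]
\label{Tthm}
If $n\geq(k+1)r$ and $\A\subseteq\sepk$ is intersecting then $|\A|\leq\binom{n-kr-1}{r-1}$.
\end{theorem}

Borg and Feghali \cite{BF} gave a short proof, and Litjens, Polak, Sevenster and Vena \cite{LPSV} obtained the same bound for families with no interlacing pair. Chen, Parker and Zerbib \cite{CPZ} proved results of Hilton-Milner type. Extensions to other graphs are surveyed in \cite{H}. All of this work concerns $t=1$.

For larger $t$ the only results we know of come from theorems on arbitrary hereditary families. Let $\nu=\lceil n/(2k+1)\rceil$ be the least size of a maximal $k$-separated set. Borg \cite{B} showed that it is optimal to fix $t$ points when $\nu\geq(r-t)\binom{3r-2t-1}{t+1}+r$, and conjectured that $\nu\geq(t+1)(r-t+1)$ suffices. Kupavskii \cite{Ku} reached the same conclusion when $\nu\geq Crt\log^2(\nu/r)$ and $\nu\geq Cr\log r$.

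Throughout the paper $1\leq t\leq r$, and we write
\[
d=r-t,\qquad m=n-(k+1)r\geq0,\qquad N=n-kr=m+r.
\]
Call a $k$-separated $s$-set \emph{tight} if it is a rotation of $\{1,k+2,\dots,(s-1)(k+1)+1\}$. Let $\F_0$ consist of the members of $\sepk$ containing a fixed tight $t$-set. The natural extension of Theorem \ref{Tthm} says that every $t$-intersecting $\A\subseteq\sepk$ satisfies
\begin{equation}
\label{main}
|\A|\leq|\F_0|=\binom{n-kr-t}{r-t}=\binom{m+d}{d}.
\end{equation}
In contrast with the case $t=1$, this can fail for small $n$.

In Section 2 we prove that $|\A|\leq M(n-kr,r,t)$ for all values of the parameters. In Section 3 we deduce (\ref{main}) for $n\geq kr+(t+1)(r-t+1)$ and identify the extremal families. This range contains the one conjectured by Borg, and it is best possible when $r=t+1$ and $t>k$. In Section 4 we determine the exact threshold for (\ref{main}) for every $r$, provided that $t\geq t_0(k)$. The last section treats the smallest values of $n$. It shows that (\ref{main}) holds for all $n$ when $k\geq2t(r-t)$, and records the cases we have not been able to settle.

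\section{The Ahlswede-Khachatrian bound for $k$-separated sets}
We write $\A^\uparrow$ for the family of subsets of $[n]$ that contain a member of $\A$.

\begin{theorem}
\label{transfer}
Let $\A\subseteq\sepk$ be intersecting and let $U$ be any $(n-kr)$-subset of $[n]$. There is a family $\mc S\subseteq U^{(r)}$ with $|\mc S|=|\A|$ such that
\begin{itemize}
\item[(a)] for every $t$, if $\A$ is $t$-intersecting then so is $\mc S$;
\item[(b)] $\A\cap U^{(r)}\subseteq\mc S$;
\item[(c)] $\mc S^\uparrow$ has at most as many members of each size as $\A^\uparrow$.
\end{itemize}
In particular a $t$-intersecting family in $\sepk$ has at most $M(n-kr,r,t)$ members.
\end{theorem}

The idea is to attach a vector of $\R^N$ to each point, replace each set by the exterior product of its vectors, and take leading terms. This is a form of Kalai's algebraic shifting \cite{Ka}, which Woodroofe \cite{Wo} and Seyed Fakhari \cite{SF} applied to intersection problems in simplicial complexes. The difficulty is that $\sepk$ has more than $\binom Nr$ members, so their products cannot all be independent. The main new point is that any dependence among them involves two disjoint sets.

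Given vectors $v_1,\dots,v_n$ and a set $A=\{a_1<\dots<a_r\}$, put $v_A=v_{a_1}\wedge\dots\wedge v_{a_r}$. A uniform family $\A$ is \emph{$D$-free} if the $v_A$, $A\in\A$, are linearly independent for some choice of vectors in $\R^D$. A generic choice maximises the dimension of every such span simultaneously.

Suppose a space $V$ has a basis $(f_u)$ whose indices carry weights $w(u)$ with distinct subset sums. The \emph{leading set} of a nonzero $\xi\in\bigwedge^rV$ is the heaviest $S$ for which $f_S$ occurs in $\xi$. By Gaussian elimination, the elements of a subspace of dimension $q$ have exactly $q$ different leading sets. For vectors $v_a\in V$, let $\A^*$ be the family of leading sets of the span of $\{v_A:A\in\A\}$.

\begin{proof}[Proof of Theorem \ref{transfer}]
We use two lemmas, which are proved afterwards. The second is essentially due to Scott and Wilmer \cite[Theorem 2.11]{SW}.

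\begin{lemma}
\label{free}
Every intersecting family in $\sepk$ is $(n-kr)$-free.
\end{lemma}

\begin{lemma}
\label{lead}
Let $\A$ and $\B$ be uniform families with $|A\cap B|\geq t$ for all $A\in\A$, $B\in\B$. Then $|S\cap S'|\geq t$ for all $S\in\A^*$, $S'\in\B^*$.
\end{lemma}

Choose generic $v_1,\dots,v_n\in\R^N$. Take $f_u=v_u$ $(u\in U)$ as a basis, with weights $w(u)=2^u$, and let $\mc S=\A^*$. Lemma \ref{free} gives $|\mc S|=|\A|$ and Lemma \ref{lead} gives (a). If $A\subseteq U$ then $v_A=f_A$, which gives (b).

For (c), adjoin a new basis vector $f_a$ of weight $2^a-2^{n+1}$ for each $a\in[n]\setminus U$. Put $e_a=v_a$ for $a\in U$ and $e_a=v_a+f_a$ otherwise. Every set not contained in $U$ has negative weight. Hence a nontrivial combination $\sum_{A\in\A} c_Ae_A$ has the same leading set $S$ as $\sum_{A\in\A} c_Av_A$. If $S\subseteq S'$, its product with $f_{S'\setminus S}$ has leading set $S'$. This product lies in the span of $\{e_B:B\in\A^\uparrow,\ |B|=|S'|\}$, because the $e_a$ form a basis. Comparing the number of leading sets with the dimension gives (c).
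\end{proof}

\begin{proof}[Proof of Lemma \ref{free}]
Call a pair $(A,B)$ of members of $\sepk$ \emph{linked} if
\[
A\cap B=\emptyset\quad\text{and}\quad\max A+k\geq\min B+n.
\]
We prove by induction on $n$ the stronger statement that a family $\A\subseteq\sepk$ with no linked pair is $N$-free. If $r=1$ then any two points used by $\A$ differ by less than $n-k=N$, so $|\A|\leq N$ and we are done.

Let $r\geq2$ and $W=\{n-k,\dots,n\}$. Each member of $\A$ has at most one point in $W$. Define
\[
\B=\{A\setminus W:A\in\A,\ A\cap W\neq\emptyset\},
\]
and for $X\in\B$ let $O_X=\{j\in W:X\cup\{j\}\in\A\}$. Define also
\[
\mc C=\{A\in\A:A\cap W=\emptyset\}\cup\{X\cup\{j\}:X\in\B,\ \min O_X\leq j<\max O_X\}.
\]
Every $j\in O_X$ satisfies
\begin{equation}
\label{range}
\max X+k+1\leq j\leq\min X+n-k-1.
\end{equation}
It follows that $\B\subseteq[n-k-1]^{(r-1)}_k$. Since $|W|=k+1$, it also follows that $\mc C\subseteq[n-1]^{(r)}_k$. We claim that neither family has a linked pair on its own circle.

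Suppose $(X,Y)$ is linked in $\B$, so that $\max X+k\geq\min Y+n-k-1$. Take $i\in O_X$ and $j\in O_Y$. By (\ref{range}) we have $i\geq\min Y+n-k>j$. Hence $(X\cup\{i\},Y\cup\{j\})$ is linked in $\A$, a contradiction.

Suppose $(C,D)$ is linked in $\mc C$. Then $c=\max C\geq\min D+n-k-1$, so $c\in W$ and $C=X\cup\{c\}$ with $X\in\B$. Let $A=X\cup\{\max O_X\}$, so that $\max A\geq c+1$. If $D$ avoids $W$, let $B=D$. Otherwise $D=Y\cup\{j\}$ with $Y\in\B$ and $j\leq\min D+n-k-2<c$, and we let $B=Y\cup\{\min O_Y\}$. In both cases $A$ and $B$ are disjoint members of $\A$, and $\min B=\min D$. So $(A,B)$ is linked, again a contradiction.

By induction both $\B$ and $\mc C$ are $(N-1)$-free; when $m=0$ the family $\mc C$ is empty. Choose generic $u_1,\dots,u_{n-1}\in\R^{N-1}$, write $\R^N=\R^{N-1}\oplus\R e$, and set
\[
v_a=u_a\quad(a\notin W),\qquad v_j=e+\sum_{n-k\leq \ell<j}u_\ell\quad(j\in W).
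\]
Suppose that $\sum_{A\in\A}c_Av_A=0$. The terms involving $e$ give
\[
\sum_{X\in\B}\Bigl(\sum_{j\in O_X}c_{X\cup\{j\}}\Bigr)u_X=0,
\]
so each inner sum vanishes. The relation therefore becomes
\[
\sum_{A\cap W=\emptyset}c_Au_A+\sum_{X\in\B}\ \sum_{\min O_X\leq\ell<\max O_X}\Bigl(\sum_{j\in O_X,\,j>\ell}c_{X\cup\{j\}}\Bigr)u_{X\cup\{\ell\}}=0.
\]
This is a relation among the $u_C$, $C\in\mc C$, so all its coefficients vanish. Hence every $c_A$ is zero.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lead}]
Let $\xi$ and $\xi'$ be elements of the two spans with leading sets $S$ and $S'$, and suppose that $Z=S\cap S'$ has fewer than $t$ points. Let $\iota$ be the composite of the contractions with the dual basis vectors indexed by $Z$. For $A\in\A$, the element $\iota v_A$ is a combination of products $v_{A'}$, where $A'$ is obtained by deleting $|Z|$ points of $A$. Each such $A'$ meets every member of $\B$, so $\iota\xi\wedge\xi'=0$.

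On the other hand, if terms $f_X$ of $\xi$ and $f_{X'}$ of $\xi'$ contribute to the coefficient of $f_{S\cup S'}$ in $\iota\xi\wedge\xi'$, then
\[
w(X)+w(X')=w(S\cup S')+w(Z)=w(S)+w(S').
\]
So exactly one pair contributes, namely $(S,S')$, and this coefficient is nonzero.
\end{proof}

\section{Wilson's theorem for $k$-separated sets}
\begin{theorem}
\label{wilson}
Let $n\geq kr+(t+1)(r-t+1)$ and let $\A\subseteq\sepk$ be $t$-intersecting. Then $|\A|\leq|\F_0|=\binom{n-kr-t}{r-t}$. If $r>t\geq2$ and $n>kr+(t+1)(r-t+1)$, then equality holds only for the rotations of $\F_0$.
\end{theorem}

In our notation the hypothesis reads $m>td$. To measure how sharp it is we need a second family. For $m>k$ and $d\geq1$, let $\F_1$ consist of the members of $\sepk$ containing at least $t+1$ points of a fixed tight $(t+2)$-set. This family is $t$-intersecting.

\begin{proof}[Proof of Theorem \ref{wilson}]
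The following counts are verified below.

\begin{lemma}
\label{count}
\begin{itemize}
\item[(a)] For $0\leq j\leq d$, a $(t+j)$-set lies in at most $\binom{m+d-j}{d-j}$ members of $\sepk$, with equality if it is tight.
\item[(b)] If $m,d\geq1$ then only tight $t$-sets lie in $\binom{m+d}{d}$ members of $\sepk$.
\item[(c)] If $m>k$ and $d\geq 1$ then $|\F_1|-|\F_0|=t\binom{m+d-k-2}{d-1}-\binom{m+d-2}{d}$.
\end{itemize}
\end{lemma}

The bound follows from Theorems \ref{AKthm} and \ref{transfer}. Suppose that equality holds, with $r>t\geq2$ and $m>td+1$. For every choice of $U$, the family $\mc S$ of Theorem \ref{transfer} consists of all members of $U^{(r)}$ containing some $t$-set. As $N\geq t+3d$, this family is not $(t+1)$-intersecting. Hence there are $A,B\in\A$ with $|A\cap B|=t$.

For any $C\in\A$ we have $|A\cup B\cup C|\leq t+3d$, so we may choose $U\supseteq A\cup B\cup C$. Then $A,B,C\in\mc S$, and therefore $A\cap B\subseteq C$. Thus every member of $\A$ contains $A\cap B$, which is tight by Lemma \ref{count}(b).
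\end{proof}

\begin{proof}[Proof of Lemma \ref{count}]
Represent a point $a$ by the \emph{rod} $\{a,\dots,a+k\}$ on the circle, so that a set is $k$-separated exactly when its rods are disjoint. Let $T$ be a nonempty $k$-separated set whose rods leave $g$ nonempty arcs uncovered. Then $T$ is tight exactly when $g\leq1$. Join these arcs to form a row of $R=n-(k+1)|T|$ cells, and call the joins \emph{cuts}. There are $\binom{R-kb}{b}$ placements of $b$ disjoint rods in the row. The $k$-separated extensions of $T$ by $b$ points correspond to the placements in which no rod crosses a cut. This proves (a).

For (b), take $|T|=t$ and $b=d$, and number the boundaries between cells $1,\dots,R-1$. The $i$th rod can be made to cross any boundary from $(k+1)(i-1)+1$ to $(k+1)(i-1)+m+k$. Since $m\geq1$ these intervals cover all the boundaries, so any cut excludes some placement.

For (c), let $K$ be the tight set defining $\F_1$, and define $\F_0$ by its $t$ interior points. Adding the missing point of $K$ to a member of $\F_1\setminus\F_0$ gives an extension of $K$ by $d-1$ points, and each such extension arises $t$ times. So $|\F_1\setminus\F_0|=t\binom{m+d-k-2}{d-1}$. The members of $\F_0\setminus\F_1$ correspond to the placements of $d$ rods that leave both end cells of the row empty, and there are $\binom{m+d-2}{d}$ of these.
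\end{proof}

By Lemma \ref{count}(c), for $m>k$ and $d\geq1$ we have $|\F_1|>|\F_0|$ exactly when
\begin{equation}
\label{ratio}
\frac{td}{m+d-2}\prod_{i=1}^{k-1}\Bigl(1-\frac{d-1}{m+d-2-i}\Bigr)>1.
\end{equation}
If $d=1$ this holds for $k<m\leq t$, so Theorem \ref{wilson} is best possible when $r=t+1$ and $t>k$. If $k=1$ it holds exactly when $2\leq m\leq(t-1)d+1$.

In general (\ref{ratio}) holds when $t\geq4k$ and $m=(t-2k)d$. Indeed, put $s=t-2k+1$, so that $m+d=sd$. Each factor of the product is at least $1-1/s$, so the left side exceeds $(s+2k-1)(s-k+1)/s^2>1$. The threshold for (\ref{main}) therefore lies between $m=(t-2k)d$ and $m=td+1$.

\section{The exact threshold for large $t$}
\begin{theorem}
\label{exact}
For every $k\geq1$ there is a $t_0$ with the following property. If $r>t\geq t_0$ and $n\geq(k+1)r+(t-2k)(r-t)$, then the largest $t$-intersecting families in $\sepk$ have size $\max\{|\F_0|,|\F_1|\}$.

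In particular, if $k=1$, $r>t\geq t_0$ and $n\geq2r+2$, then (\ref{main}) holds for all $t$-intersecting families if and only if $n\geq(t+1)(r-t+2)$.
\end{theorem}

For a set $K$ of size $t+2i$ put
\[
\U(K)=\{A\subseteq[n]:|A\cap K|\geq t+i\}.
\]
We first show that almost all of a large family lies in some $\U(K)$ with $i\leq1$. Theorem \ref{transfer}(c) allows us to do this in a product space, where ordinary shifting is available. We then show that the sets outside $\U(K)$ exclude at least as many sets as they contribute.

We shall use Lov\'asz's form of the Kruskal-Katona theorem \cite[Problem 13.31]{L}: if $z\geq a\geq b$ with $z$ real, then a family of at least $\binom za$ sets of size $a$ covers at least $\binom zb$ sets of size $b$.

\begin{proof}[Proof of Theorem \ref{exact}]
The second statement follows from the first and (\ref{ratio}). Suppose the first is false for some fixed $k$. By Theorem \ref{wilson} there is a sequence of $t$-intersecting families $\A$ with $t\to\infty$,
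\[
(t-2k)d\leq m\leq td\quad\text{and}\quad|\A|>\max\{|\F_0|,|\F_1|\}.
\]
We may assume that either $d$ is constant or $d\to\infty$. All asymptotic notation refers to this sequence, and all assertions are made for large $t$. Put
\[
p=\frac d{m+d}\sim\frac1t,\qquad F=\binom{m+d}d,\qquad P=\binom{m+d-k-2}{d-1}.
\]
There is an integer $C=C(k)$ such that
\begin{equation}
\label{P}
P\leq pF=\binom{m+d-1}{d-1}\leq\Bigl(1+\frac Ct\Bigr)P.
\end{equation}
A tight $(t+2)$-set has $P$ extensions by $d-1$ points, so $|\F_1|\geq(t+2)P$. The next three lemmas concern this sequence and are proved below.

\begin{lemma}
\label{kernel}
There is a set $K$ of size $t$ or $t+2$ such that $\E=\A\setminus\U(K)$ has at most $p^2F$ members. If $d$ is constant then $\E$ is empty.
\end{lemma}

\begin{lemma}
\label{tight}
If $d\geq2$ and the $(t+2)$-set $K$ is not tight, then $|\U(K)\cap\sepk|\leq(t+2)P-\Omega(P)$.
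\end{lemma}

\begin{lemma}
\label{trade}
Suppose $d\to\infty$, and let $b\in\{d-1,d\}$ and $m+d-k-2\leq L\leq m+d$. Let $\mc L\subseteq[n]^{(b)}$ be an $L$-free family of size $\binom Lb-\Delta$, where $\Delta=o\bigl(\binom Lb\bigr)$. Then at most $\Delta$ members of $\A$ meet every member of $\mc L$.
\end{lemma}

Take $K$ and $\E$ from Lemma \ref{kernel}. Note that $|\E|=o(P)$. Note also that if all members of a $D$-free family contain $K$, then deleting $K$ from them leaves a $(D-|K|)$-free family: pass to the quotient by the span of the $v_a$, $a\in K$.

Suppose $|K|=t$. By Lemma \ref{free} the family $\mc L=\{A\setminus K:K\subseteq A\in\A\}$ is $(m+d)$-free. Write its size as $F-\Delta$. Since $|\A|>F$ we have $0\leq\Delta<|\E|$, and in particular $d\to\infty$. But every member of $\E$ meets every member of $\mc L$, contradicting Lemma \ref{trade}.

Hence $|K|=t+2$. If $d=1$ then $|\A|\leq t+2=|\F_1|$. So $d\geq2$, and $K$ is tight by Lemma \ref{tight}. For each interior point $y$ of $K$ let
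\[
\mc L_y=\{A\setminus K:A\in\A,\ A\cap K=K\setminus\{y\}\},\qquad\Delta_y=P-|\mc L_y|\geq 0.
\]
Adding $K$ to the members of $\mc L_y$ gives an intersecting family in $[n]^{(r+1)}_k$, so $\mc L_y$ is $(m+d-k-2)$-free. Since $|\A|>|\F_1|$ we have $\sum_y\Delta_y<|\E|$, and again $d\to\infty$.

Fix three interior points. Each member of $\E$ has fewer than $t$ points in $K\setminus\{y\}$ for at least one of these points $y$, and so meets every member of $\mc L_y$. Lemma \ref{trade} now gives $|\E|\leq\sum_y\Delta_y$, a contradiction.
\end{proof}

The proof of Lemma \ref{kernel} rests on a stability statement for the product measure $\mu_x$, under which each point is chosen independently with probability $x$. Its proof combines Frankl's random walk method \cite{F78,FLST} with the technique of undoing shifts one at a time, as in Ellis, Keller and Lifshitz \cite{EKL2}. We give the details because we need estimates that are uniform in $t$.

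\begin{lemma}
\label{stable}
Let $t\to\infty$ and $x\sim1/t$. Let $\G$ be a $t$-intersecting family of subsets of $[n]$ with $\mu_x(\G)\geq(1-o(1))x^t$. Then there is a set $K$ of size $t$ or $t+2$ with
\begin{equation}
\label{tiny}
\mu_x\bigl((\G\setminus\U(K))^\uparrow\bigr)\leq3x^{2t}.
\end{equation}
\end{lemma}

\begin{proof}
We begin with an estimate used in \cite{EKL1}. Let $\mc M$ be the increasing family of all sets meeting every member of a family $\mc L$. Taking complements shows that $\mu_{1-x}(\mc M)\leq1-\mu_x(\mc L)$. Increasing families satisfy $\mu_{y^\gamma}(\mc M)\leq\mu_y(\mc M)^\gamma$ for $0<y<1$ and $\gamma\geq1$ \cite[Theorem 2.38]{G}. Hence $\mu_x(\mc L)\geq1-(1-x)^u$ implies $\mu_x(\mc M)\leq x^u$. In particular, since $(1-x)^{2t}\to e^{-2}$,
\begin{equation}
\label{cross}
\mu_x(\mc L)\geq0.4\ \Rightarrow\ \mu_x(\mc M)\leq x,\qquad
\mu_x(\mc L)\geq0.9\ \Rightarrow\ \mu_x(\mc M)\leq x^{2t}.
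\end{equation}

For $Z\subseteq K$, the \emph{link} of $Z$ in $K$ is $\{G\setminus K:G\in\G,\ G\cap K=Z\}$, measured on the ground set $[n]\setminus K$. Call a set $K$ of size $t$ or $t+2$ a \emph{kernel} of $\G$ if $\mu_x(\G\setminus\U(K))\leq0.01x^t$. All error terms below depend only on $t$, $x$ and $\mu_x(\G)$.

\emph{Every kernel satisfies (\ref{tiny}).} If $|K|=t$, the link of $K$ has measure at least $0.9$. Each member of $\G\setminus\U(K)$ meets all the sets in this link, so (\ref{cross}) applies. If $|K|=t+2$, the measures of the links of the sets $K\setminus\{y\}$ sum to at least $0.98t$, so three of them are at least $0.9$. Each member of $\G\setminus\U(K)$ meets all the sets in one of these three links, and (\ref{cross}) applies again.

The usual shifts $S_{ij}$ preserve $\mu_x$ and the $t$-intersection property, and finitely many of them turn $\G$ into a shifted family \cite{F87}. So the following two assertions finish the proof.

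\emph{If $\G$ is shifted then it has a kernel.} Associate with $G$ the walk $h_G(\ell)=2|G\cap[\ell]|-\ell$. By a lemma of Frankl \cite{F87}, for any two members $G,G'$ of a shifted $t$-intersecting family (possibly equal) there is an $\ell$ with $h_G(\ell)+h_{G'}(\ell)\geq2t$. The walk of a random set climbs $s$ units with probability at most $(x/(1-x))^s$. So the sets whose walks reach $t+1$ or visit $t$ twice have measure $O(x^{t+1})$.

By Frankl's lemma, the walks of all other members of $\G$ reach height $t$ at one and the same time $t+2i$. These members lie in $\U([t+2i])$, which has measure at most $\binom{t+2i}{i}x^{t+i}$. For $i=2$ this bound is $(\frac12+o(1))x^t$. For $i\geq2$, passing from $i$ to $i+1$ multiplies it by at most $(2t/3+4)x<1$. Hence $i\leq1$, and $[t+2i]$ is a kernel.

\emph{If $S_{ij}(\G)$ has a kernel $K$ then $\G$ has a kernel.} By the first assertion, the part of $S_{ij}(\G)$ outside $\U(K)$ has measure $o(x^t)$. The shift acts on each set either trivially or as the transposition of $i$ and $j$. If this transposition fixes $K$ then $K$ is a kernel of $\G$.

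Otherwise let $J=K\setminus\{i,j\}$. Apart from measure $o(x^t)$, the family $\G$ lies in the union of $\U(J\cup\{i\})$ and $\U(J\cup\{j\})$. The intersection of these two families has measure $O(x^{t+1})$. A set lying in just one of them meets $J\cup\{i,j\}$ in $Z\cup\{i\}$ or $Z\cup\{j\}$, where $Z=J$ if $|K|=t$, and $Z\in J^{(t)}$ if $|K|=t+2$. Let $a_Z$ and $b_Z$ be the measures of the corresponding links.

In either case the average of all these numbers is at least $\frac12-o(1)$, so by symmetry we may assume that some $a_{Z_0}\geq0.4$. Whenever $|Z\cap Z_0|=t-1$, (\ref{cross}) gives $b_Z\leq x$. This covers the only $Z$ when $|K|=t$, and every $Z\neq Z_0$ when $|K|=t+2$. So the members of $\G$ of the types $Z\cup\{j\}$ have total measure $O(x^{t+1})$, and $J\cup\{i\}$ is a kernel of $\G$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{kernel}]
Suppose first that $d\to\infty$, and put $x=p(1+d^{-1/3})$. Let $j\in\{0,2\}$ and let $\B\subseteq\A$ have at least $\binom{m+d-j}{m}$ members. Apply Theorem \ref{transfer} to $\B$, and then apply the Kruskal-Katona theorem to the $m$-sets $U\setminus S$, $S\in\mc S$. This gives
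\begin{align*}
\mu_x(\B^\uparrow)\geq\mu_x(\mc S^\uparrow)&\geq\sum_{s=0}^m\binom{m+d-j}{m-s}x^{r+s}(1-x)^{m-s}\\
&=x^{t+j}\Pr\bigl[\mathrm{Bin}(m+d-j,x)\geq d-j\bigr].
\end{align*}
The binomial variable has mean at least $d-j+d^{2/3}$ and variance at most $2d$, so the probability tends to $1$. The case $j=0$ shows that Lemma \ref{stable} applies to $\A^\uparrow$. The resulting set $K$ has $\mu_x(\E^\uparrow)\leq3x^{2t}$, so the case $j=2$ gives $|\E|<\binom{m+d-2}{m}\leq p^2F$.

Now suppose that $d$ is constant, so that $n=O(t)$ and $F=\Theta(t^d)$. Theorem \ref{AKthm} gives $M(N,r,t+1)=O(t^{d-1})$. So by Theorem \ref{transfer} two members of $\A$ meet in a set $T$ of size exactly $t$. Let $Y$ be their symmetric difference, which has $2d$ points.

Classify the members $A$ of $\A$ by $i=|T\setminus A|$ and $Z=A\cap Y$. Comparing $A$ with the two chosen members shows that $|Z|\geq2i$. Within its class, $A$ is determined by $D(A)=(A\triangle T)\setminus Y$, a set of size $d+2i-|Z|\leq d$. There are $O(1)$ classes, so one of them has $\Omega(t^d)$ members, and for this class $|Z|=2i$. Put $K=T\cup Z$.

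Given any $A\in\A$, only $O(t^{d-1})$ members $B$ of this class have $D(B)\cap D(A)\neq\emptyset$. Any other member $B$ satisfies $|A\cap B|=|A\cap K|-i$. Hence $\A\subseteq\U(K)$. Lemma \ref{count}(a) now gives
\[
F<|\A|\leq\binom{t+2i}{i}p^iF=(1+o(1))F/i!,
\]
so $i\leq1$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{tight}]
We use the rows and cuts from the proof of Lemma \ref{count}. Consider a uniformly random placement of $b=d-1$ rods in a row of $L+kb$ cells, where $L=m+d-O(1)$. Put $q=b/L$, so that $(1-o(1))/(2t)\leq q=O(1/t)$.

By deleting rods and closing up the row, we see that two prescribed rods occur together with probability at most $q^2$. In the same way one prescribed rod occurs with probability at least $q-kq^2$, since at most $k$ rods can cross the join that it leaves. Any $j$ cuts forbid at least $j/k$ different rods. By inclusion-exclusion, for each fixed $j$,
\begin{equation}
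\label{cuts}
\text{$j$ cuts exclude a proportion at least $j/(3kt)$ of the placements.}
\end{equation}

At most $p^2F=o(P)$ members of $\sepk$ contain $K$. For $y\in K$ let $c_y$ count the members that meet $K$ in exactly $K\setminus\{y\}$. By Lemma \ref{count}(a) and (\ref{P}), $c_y\leq(1+C/t)P$. If $K$ is not $k$-separated then at most two of the $c_y$ are nonzero, and we are done. So suppose that the rods of $K$ are disjoint and leave $g\geq2$ arcs uncovered. Put $j=3k(C+1)$.

If $g\geq j+2$ then the row of each $K\setminus\{y\}$ has at least $j$ cuts. By (\ref{P}) and (\ref{cuts}), every $c_y$ is at most $(1-1/t)P$.

If $g\leq j+1$ then all but $O(1)$ points $y\in K$ have both of $y\pm(k+1)$ in $K$. For such a point, $c_y$ is the number of extensions of $K$ by $d-1$ points. By (\ref{cuts}) this is at most $(1-1/(3kt))P$.

In both cases $\sum_yc_y\leq(t+2)P-\Omega(P)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{trade}]
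Let $\B$ consist of the members of $\A$ that meet every member of $\mc L$, and assume $\B\neq\emptyset$. By Lemma \ref{free}, for generic vectors in $\R^N$ it has $|\B|$ leading sets. By averaging, some set of $L$ coordinates contains a proportion at least $\binom Lr/\binom Nr$ of them. This proportion is at least $4^{-t}$, because $L\geq2r$ and $N-L\leq2t$. These sets remain leading sets when we project onto those coordinates.

Hence, for generic vectors in $\R^L$, we have $|\B^*|\geq4^{-t}|\B|$ and $|\mc L^*|=|\mc L|$. By Lemma \ref{lead}, no member of $\mc L^*$ lies in the complement of a member of $\B^*$. Writing $|\B^*|=\binom z{L-r}$ with real $z\geq L-r$, the Kruskal-Katona theorem gives $\Delta\geq\binom zb$.

Since $\binom{L-3t}b/\binom Lb\to e^{-3}$, the hypothesis on $\Delta$ forces $z\leq L-3t$. In particular $r\geq3t$. The ratio $\binom z{L-r}/\binom zb$ increases with $z$, so
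\[
\frac{|\B^*|}{\Delta}\leq\binom{L-3t}{d-2t}\Big/\binom{L-3t}{b}\leq\Bigl(\frac{d}{L-3t-d}\Bigr)^{2t-1}\leq\Bigl(\frac2t\Bigr)^{2t-1}\leq4^{-t}.
\]
Therefore $|\B|\leq\Delta$.
\end{proof}

\section{The $t$-intersection theorem for closely packed sets}
Our last result concerns the opposite end of the range of $n$. Its proof does not use Theorem \ref{transfer}.

\begin{theorem}
\label{dense}
If $n\leq(k+1)r+k/2$ then (\ref{main}) holds for every $t$-intersecting $\A\subseteq\sepk$. Consequently, if $k\geq2t(r-t)$ then it holds for all $n\geq(k+1)r$.
\end{theorem}

\begin{proof}
The second statement follows from the first and Theorem \ref{wilson}. If $m=0$ the members of $\sepk$ are pairwise disjoint, so assume $1\leq m\leq k/2$.

For $A\in\A$, list $A+n\mathbb Z$ in increasing order as $(a_i)_{i\in\mathbb Z}$ and put $h(i)=a_i-(k+1)i$. Then $h$ is nondecreasing and $h(i+r)=h(i)+m$. Fix one member of $\A$, with function $h_0$. As $\A$ is intersecting, we can index every member so that $h$ agrees with $h_0$ somewhere, and then $|h-h_0|\leq m$ everywhere.

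Any two of our functions $h,h'$ therefore differ by at most $k$. If $a_i=a'_{i'}$ with $i<i'$, then $h(i)-h'(i)\geq h(i)-h'(i')\geq k+1$, which is impossible. So common points have equal indices. Put $y_j=\max\{i:h(i)<j\}$. Then $y_1\leq\dots\leq y_m\leq y_{m+1}=y_1+r$, the vector $(y_1,\dots,y_m)$ determines $A$, and
\begin{equation}
\label{agree}
|A\cap A'|=\sum_{j=1}^m\max\bigl\{0,\ \min(y_{j+1},y'_{j+1})-\max(y_j,y'_j)\bigr\}.
\end{equation}

Let $Y$ be the set of these vectors. We count $Y$ as in the lex game of Felszeghy, R\'ath and R\'onyai \cite{FRR}. For $\alpha\in\mathbb Z_{\geq0}^m$, call $Y$ \emph{$\alpha$-rich} if there are at least $\alpha_1+1$ values $z$ for which $\{y:(z,y)\in Y\}$ is $(\alpha_2,\dots,\alpha_m)$-rich. In dimension zero, rich means nonempty. By induction on the dimension, exactly $|Y|$ vectors $\alpha$ have this property, and the property survives decreasing $\alpha$. If $|Y|>\binom{m+d}d$, it follows that $Y$ is $\alpha$-rich for some $\alpha$ with sum $d+1$.

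Put $\sigma_j=\alpha_1+\dots+\alpha_j$. Call a prefix $(y_1,\dots,y_j)$ \emph{good} if its set of completions is $(\alpha_{j+1},\dots,\alpha_m)$-rich. Extending a good prefix by the largest good value at each step gives $y_m\geq y_j+\sigma_m-\sigma_j$. Since $y_m\leq y_1+r$, every good prefix satisfies
\begin{equation}
\label{good}
y_j-y_1-\sigma_j\leq t-1.
\end{equation}

We build two good prefixes together. Let $\ell_j=\max(y_j,y'_j)$, and let $I_j$ be the sum of the first $j-1$ terms in (\ref{agree}). We maintain
\[
I_j\leq\ell_j-y_1-\sigma_j\quad\text{and}\quad I_j\leq t-1.
\]
Start with the smallest good value for $y_1$ and the largest for $y'_1$. At step $j+1$, let $z$ be the smallest good extension of either prefix. Extend that prefix by $z$, and extend the other by its largest good value.

Every good extension of this other prefix is at least $\max(z,\ell_j)$, because if $z<\ell_j$ then it is the prefix ending in $\ell_j$. Hence $\ell_{j+1}\geq\max(z,\ell_j)+\alpha_{j+1}$. As $I_{j+1}=I_j+\max(0,z-\ell_j)$, the first inequality persists. If $z\leq\ell_j$ then so does the second. If $z>\ell_j$ then $I_{j+1}\leq z-y_1-\sigma_j$. The prefix $(y_1,\dots,y_j)$ has a good extension by a value at least $z+\alpha_{j+1}$, so (\ref{good}) gives $I_{j+1}\leq t-1$.

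Finally, (\ref{agree}) gives $|A\cap A'|=I_m+\max(0,y_1+r-\ell_m)\leq t-1$, a contradiction.
\end{proof}

Two questions remain open. The first is whether, for $k=1$, the threshold $(t+1)(r-t+2)$ of Theorem \ref{exact} is correct for every $t\geq2$. For small $t$, Theorem \ref{wilson} misses it by $r-t-1$. The second is whether (\ref{main}) holds for all $n$ and $r$ whenever $t\leq k$. Talbot's theorem is the case $t=1$, and the family $\F_1$ with $r=t+1$ and $m=k+1$ shows that the condition $t\leq k$ is necessary.

\end{document}
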